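\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\swapnumbers
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{notation}[subsection]{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Aloc}{\mathcal{A}_{\rm loc}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\la}{\langle}
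\newcommand{\ra}{\rangle}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{On the Density Property of Quantum Spin Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantum spin system on $\Z^\nu$ has the density property if the Lie algebra generated by its translation invariant nearest neighbour Hamiltonians is dense in the Lie algebra of all translation invariant Hamiltonians of finite range. An obstruction found by Kraus, Wolf and Cirac shows that equality cannot be expected. We give a criterion for density and verify it for every $\nu$ and every finite dimension $d\geq 2$ of the spins. Consequently, on the infinite lattice, global nearest neighbour operations simulate every translation invariant dynamics of finite range. No ancillas, encodings or special initial states are needed. We deduce that these operations prepare, from a product state, a dense set of translation invariant states.
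\end{abstract}

\maketitle

\section{Introduction}

It has been known since the 1990s that two-body interactions generate all unitary evolutions of a finite system of quantum spins (see \cite{DiV}, and \cite{BB} for spins of any dimension). This presupposes that the spins can be addressed separately. In a crystal or an optical lattice the natural operations are global: the same field acts on every site, and the same coupling acts on all parallel bonds. Kraus, Wolf and Cirac \cite{KWC} asked what can be simulated with such operations, and in particular whether one can obtain next-to-nearest neighbour, dipolar or three-body interactions. Working on finite periodic lattices, they answered this for quadratic bosonic and fermionic Hamiltonians, and they left the description of the simulable spin Hamiltonians as an open problem.

We solve this problem for the infinite lattice, where a dynamics is determined by its action on local observables. Fix $d\geq 2$ and $\nu\geq 1$. For a finite set $X\subset\Z^\nu$ let $\cA_X=\bigotimes_{x\in X}M_d(\C)$. Let $\Aloc$ be the union of these algebras, $\cA$ its completion in the operator norm, and $T_x$ the translation by $x$. Each $a\in\Aloc$ defines a formal Hamiltonian $\sum_x T_xa$, which we identify with the derivation
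$$\la a\ra:\ c\mapsto \sum_{x\in\Z^\nu}[T_xa,c]$$
of $\Aloc$. These derivations form a complex Lie algebra $\fg$. We give it the topology defined by the seminorms
$$\|\xi\|_k=\inf\Big\{\sum_i(1+\diam X_i)^k\|a_i\|\ :\ \xi=\sum_i\la a_i\ra,\ a_i\in\cA_{X_i}\Big\},\qquad k\geq 0,$$
where the sums are finite. The name of the next notion is borrowed from the Anders\'en--Lempert theory of holomorphic vector fields \cite{AL}, \cite{Va}.

\begin{definition}
Let $\fh\subset\fg$ be the Lie algebra generated by all $\la a\ra$ such that $a$ is supported on a pair of adjacent sites. The spin lattice has the \emph{density property} if $\fh$ is dense in $\fg$.
\end{definition}

The closest earlier results are negative. It is shown in \cite{KWC} that no finite set of translation invariant spin interactions is universal on all periodic lattices. Already on a ring of even length, some next-to-nearest neighbour Hamiltonians are not generated by nearest neighbour ones. Zimbor\'as, Zeier, Keyl and Schulte-Herbr\"uggen \cite{ZZKS} strengthened this obstruction. It persists on the infinite chain, where it gives $\fh\neq\fg$ (Remark \ref{ring}).

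The known positive results concern other tasks. The globally controlled computers of Lloyd \cite{Ll}, Benjamin \cite{Be}, Raussendorf \cite{Ra} and Vollbrecht--Cirac \cite{VC} use the ends of a chain, several species of spins, auxiliary levels or specially prepared states. Hu et al.\ \cite{Hu} characterize universality for a class of finite open chains. None of these results reproduces a prescribed dynamics of the physical spins on all states by a sequence of operations independent of the size of the system.

In this paper we prove that every spin lattice has the density property (Theorem \ref{main}). Hence, given a translation invariant Hamiltonian of finite range, a time and finitely many local observables, there is a finite sequence of nearest neighbour evolutions which reproduces the evolution of these observables with any prescribed accuracy in operator norm (Corollary \ref{dyn}). The same holds for dipolar interactions on a chain. Thus, in the thermodynamic limit, the three questions above have affirmative answers. We do not estimate the length of the sequence, and we do not determine $\fh$ itself or its analogues on finite periodic lattices.

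The proof has two parts. First we show that an arbitrary traceless operation on a block of spins can be generated, provided it is conditioned on the presence of an aperiodic pattern around the block. Such patterns play the role of the markers of symbolic dynamics \cite{BLR} and of the pointers in \cite{VC}. Almost all configurations contain one. This is not enough, because the projection onto the remaining configurations has small trace but norm one. The second part removes this difficulty. We average over a torus of available automorphisms which is diagonal in the Fourier basis, and we show by counting Lyndon factorizations that the average of the projection has exponentially small norm.

Section \ref{prel} contains notation and a lemma on shears. The criterion is proved in Section \ref{crit}. In Section \ref{rules} we construct the required elements of $\fh$, and in Sections \ref{secB} and \ref{secA} we verify the two conditions of the criterion. Section \ref{secmain} contains the main theorem, and Section \ref{states} applies it to the preparation of states. The appendix recalls how to pass from Lie algebras to flows.

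\section{Preliminaries}\label{prel}

\begin{notation}
We fix an orthonormal basis of $\C^d$ indexed by the \emph{letters} $0,\dots,d-1$. Diagonal elements of $\Aloc$ are identified with functions of a configuration of letters which depend on finitely many sites. The normalized trace is denoted by $\tau$. Distances are taken in the maximum norm unless stated otherwise. A \emph{row} is a line in $\Z^\nu$ parallel to the first axis.

The bracket of $\fg$ is given by
$$[\la a\ra,\la b\ra]=\Big\la\sum_x[T_xa,b]\Big\ra .$$
At most $|X||Y|$ translates of $X$ meet $Y$. Therefore
\begin{equation}\label{est}
\|[\xi,\eta]\|_k\leq 2\|\xi\|_{k+\nu}\|\eta\|_{k+\nu},\qquad
\|\xi(c)\|\leq 2|Y|\,\|c\|\,\|\xi\|_\nu\quad (c\in\cA_Y).
\end{equation}
Thus the closure $\fk$ of $\fh$ in $\fg$ is a Lie algebra. Both $\fh$ and $\fk$ are invariant under the involution $\la a\ra^*=\la a^*\ra$, under reflections of the lattice, and under conjugation by the same unitary at all sites. Placing operators along a row gives a continuous homomorphism from the algebra $\fg$ of the chain to that of $\Z^\nu$. It maps $\fh$ to $\fh$, and hence $\fk$ to $\fk$.
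\end{notation}

\begin{definition}
A \emph{shear} is an element $\la Ef\ra$, where $E=\kb ji$ acts at one site, $i\neq j$, and $f$ is a diagonal operator on the other sites. For $D=\la g\ra$ with $g$ diagonal, the \emph{increment} $\partial D$ is the change of $\sum_xT_xg$ when the letter $i$ at this site is replaced by $j$. It is a function of finitely many of the other letters.
\end{definition}

As in the Anders\'en--Lempert theory (see \cite{KK}), brackets produce a module over an algebra of functions.

\begin{lemma}\label{filter}
Suppose that a Lie subalgebra of $\fg$ contains a shear $\la Ef\ra$ and diagonal elements $D_1,\dots,D_m$. Then it contains $\la Ef\chi\ra$, where $\chi$ is the indicator function of any condition on the values of $\partial D_1,\dots,\partial D_m$.
\end{lemma}

\begin{proof}
We have $[D,\la Ef\ra]=\la Ef\,\partial D\ra$. The increments take finitely many values, so $\chi$ is a polynomial in them.
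\end{proof}

\begin{example}\label{flip}
Let $\nu=1$. For words $u,v$ of the same length put
$$(u\to v)=\big\la\,\kb vu\,\big\ra,\qquad N(u)=(u\to u).$$
Thus $N(u)$ counts the occurrences of $u$. For letters $a,b$ and $i\neq j$ we have $(aib\to ajb)\in\fh$. Indeed, on the support of the shear $(ai\to aj)$, the increment of $N(ib)$ is a constant minus the indicator that the right neighbour is $b$.
\end{example}

\begin{remark}\label{ring}
Let $\nu=1$. For large $n$ we can form the sum $a^{(n)}$ of the translates of $a$ on the ring $\Z/n$. The derivation $\la a\ra$ determines $a^{(n)}$ up to an additive constant, and conversely. Brackets correspond to commutators. So identities in $\fg$ may be checked on long rings.

This also exhibits the obstruction of \cite{KWC}. Let $U$ be the shift operator of a ring of large even length $n$. For traceless $a$, the number $n^{-1}\tr(U^2a^{(n)})$ is independent of $n$ and defines a functional on $\fg$. It vanishes on brackets and on the generators of $\fh$, but not on $\la b\otimes1\otimes b^*\ra$ for nonzero traceless $b$. Hence $\fh\neq\fg$. If $a$ is supported on $m$ consecutive sites, the value of the functional is $O(d^m\|a\|)$. So density would fail if the polynomial weights in $\|\cdot\|_k$ were replaced by $d^{\diam X_i}$.
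\end{remark}

\section{The criterion}\label{crit}

\begin{notation}\label{boxes}
Let $R\subset\Z^{\nu-1}$ be a finite cube (a point if $\nu=1$), and put $R_s=[-s,s]\times R$. The letter $t$ denotes a large integer. Constants may depend on $d$ and $R$, but not on $t$.

Let $\cD$ be a finite set of elements $\la g\ra$, where each $g$ is an integer-valued function of at most $t$ consecutive sites of a row. Two configurations on $R_{61t}$ are \emph{$\cD$-equivalent} if they agree outside $R_{60t}$ and passing from one to the other changes none of the sums $\sum_xT_xg$.
\end{notation}

\begin{theorem}\label{criterion}
Suppose that the following conditions hold.

\medskip
\noindent{\rm (A)} There are $c>0$ and, for all large $t$, diagonal projections $P_t$ supported in $R_{60t}\setminus R_{2t}$ such that $\tau(1-P_t)\leq e^{-ct}$ and $\la aP_t\ra\in\fk$ for every traceless $a\in\cA_{R_{2t}}$.

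\medskip
\noindent{\rm (B)} There are sets $\cD_t\subset\fk$ as in Notation \ref{boxes} such that the largest $\cD_t$-equivalence class has $e^{o(t)}$ elements.

\medskip
Then $\la a\ra\in\fk$ for every local operator $a$ supported in $\Z\times R$.
\end{theorem}

\begin{proof}
Conjugate the elements of $\cD_t$ by the Fourier matrix at every site. We obtain commuting elements $\hat D_1,\dots,\hat D_m$ of $\fk$. The automorphisms
$$\alpha_\theta=\exp\Big(i\sum_j\theta_j\hat D_j\Big),\qquad \theta\in(\mathbb R/2\pi\Z)^m,$$
extend supports by less than $t$ along the rows, and not at all in the other directions. For local $b$, all iterated images of $b$ under the $\hat D_j$ lie in one finite-dimensional space, and $\la\hat D_j(b)\ra=[\hat D_j,\la b\ra]$. Hence $\la b\ra\in\fk$ implies $\la\alpha_\theta(b)\ra\in\fk$.

We may assume that $a$ is traceless and supported in $R_t$. Then $\alpha_\theta^{-1}(a)$ is traceless and supported in $R_{2t}$, so $\la\alpha_\theta^{-1}(a)P_t\ra\in\fk$ by (A). Applying $\alpha_\theta$ and averaging over $\theta$, which takes place in a finite-dimensional space, we get
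$$\la a\ra-\la aQ_t\ra\in\fk,\qquad\text{where}\quad Q_t=\int\alpha_\theta(1-P_t)\,d\theta .$$

Write $1-P_t$ as a matrix in the Fourier basis on $R_{61t}$. Since all entries of the Fourier matrix have modulus $d^{-1/2}$, each entry of $1-P_t$ has modulus at most $\tau(1-P_t)$. The entry vanishes unless its two indices agree outside $R_{60t}$. The automorphism $\alpha_\theta$ multiplies such an entry by a character of the torus, and this character is trivial exactly when the indices are $\cD_t$-equivalent. So $Q_t$ is block diagonal, with blocks indexed by the equivalence classes, and
$$\|Q_t\|\leq e^{o(t)}\tau(1-P_t)\leq e^{o(t)-ct}.$$
The support of $aQ_t$ has diameter $O(t)$. Thus $\|\la aQ_t\ra\|_k\to0$ for every $k$, and $\la a\ra\in\fk$.
\end{proof}

\section{Rewriting rules on the chain}\label{rules}

In this section $\nu=1$. Its aim is Proposition \ref{marked}, on which both conditions of the criterion depend.

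\begin{notation}\label{cells}
The \emph{wall} is the word $\omega=01$ if $d=2$, and the letter $\omega=0$ if $d\geq3$. By symmetry, for $d\geq3$ everything below holds with any other letter as the wall. Distinct occurrences of $\omega$ are disjoint. A \emph{cell} is a word, possibly empty, which does not contain $\omega$. Every word can be written uniquely as $u=x_1\omega x_2\cdots\omega x_k$, and we call $x_1,\dots,x_k$ its cells. For $|u|=|v|$ we define the \emph{rule}
$$\{u\to v\}=(\omega u\omega\to\omega v\omega).$$

Consider the operators defining two rules, in some relative position. They commute if their supports are disjoint or meet exactly in an outer wall of each. In any other position their product vanishes unless the output of the first agrees with the input of the second on the common part. That part then begins and ends with a wall and contains at least one cell. Consequently
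\begin{equation}\label{bracket}
[\rho',\rho]=\rho'\circ\rho-\rho\circ\rho',
\end{equation}
where $\rho'\circ\rho$ is the sum of the composite rules over all ways of matching the input of $\rho'$ with the output of $\rho$ along at least one cell.

Let $V_m$ be the vector space whose basis is the set of cells of length $m$. For $L\in\End V_m$ put $\{L\}=\sum L_{yx}\{x\to y\}$. This element acts by $L$ on every cell of length $m$. By \eqref{bracket}, the set $\fl_m$ of all $L$ with $\{L\}\in\fh$ is a Lie algebra.
\end{notation}

If $d\geq3$, then $V_m=W^{\otimes m}$, where $W$ is spanned by the nonzero letters. If $d=2$, then $V_m$ has the basis $e_p=1^p0^{m-p}$, $0\leq p\leq m$. In this case let $S$ be the shift $Se_p=e_{p+1}$, $Se_m=0$.

\begin{lemma}\label{relabel}
If $d\geq3$, then $\fl_m$ contains $\fsl(W)$ acting on any one of the $m$ factors. If $d=2$, then $\fl_m$ contains $S$ and $S^*$. In both cases $\fl_m$ acts irreducibly on $V_m$.
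\end{lemma}

\begin{proof}
\emph{Case $d\geq3$.} Extend operators on $W$ by zero to $\C^d$. For $a\in\fsl(W)$ let
$$a^{[k]}=\big\la\,\kb00\otimes1_W^{\otimes(k-1)}\otimes a\,\big\ra .$$
It acts on the $k$-th letter of every cell of length at least $k$. For $k=1$ it is a generator of $\fh$. Suppose that all $a^{[k]}$ lie in $\fh$. The bracket of $a^{[k]}$ with $\la b\otimes a\ra$ acts by $[a,b]\otimes a$ on the letters $k$ and $k+1$ of each cell. Further brackets with $\fsl(W)^{[k]}$ give $c\otimes a$ on these letters for all $c,a\in\fsl(W)$. Now
$$[c\otimes a,c\otimes a']=c^2\otimes[a,a'].$$
Choosing $c$ with $\tr c^2\neq0$ and subtracting the traceless part of $c^2$, we get $[a,a']^{[k+1]}\in\fh$. This completes an induction on $k$.

By reflection, $\fh$ also contains $\fsl(W)$ acting on the $j$-th letter from the right. The bracket of such an element with $a^{[k]}$ acts only on cells of length $k+j-1$, which proves the assertion.

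\emph{Case $d=2$.} By Example \ref{flip}, $\fh$ contains $A=(100\to110)$ and $A^*$. On a ring, $A$ acts by $S$ on every cell and kills the two configurations without walls. So it suffices to study the Lie algebra $\fl\subset\prod_m\End V_m$ generated by $S$ and $S^*$. For a family $L$ in this product, let $L|_k$ be the family equal to $L$ for $m=k$ and to zero otherwise. We must show that $S|_k\in\fl$.

Let $E_{pq}$ be the matrix units of $V_m$, taken to be zero if an index lies outside $[0,m]$. Put
$$H_k=E_{m-k,m-k}-E_{kk},\qquad S_k=E_{k+1,k}+E_{m-k,m-k-1}.$$
Direct computation gives $[S,S^*]=H_0$ and
\begin{gather}
[H_k,S]=S_k-S_{k-1},\qquad [S_k,S^*]=H_k-H_{k+1}+H_0|_k,\label{rec}\\
[H_k,S_0]=(\delta_{m,k+1}-\delta_{m,k}-\delta_{k,1})S_0\qquad(k\geq1).\label{eig}
\end{gather}
Here $S_{-1}=0$ and $H_0|_0=0$, so $H_0,H_1\in\fl$. Assume that $H_0,\dots,H_k\in\fl$ with $k\geq1$. Then $S_0,\dots,S_k\in\fl$. The value of the scalar in \eqref{eig} at $m=k$ is taken at no other $m$, so $S_0|_k\in\fl$. For $j<k$, formula \eqref{rec} gives
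$$[[S_j|_k,S^*],S]=(2S_j-S_{j-1}-S_{j+1})|_k .$$
Hence $\fl$ contains all $S_j|_k$, and also $\sum_{j<k}S_j|_k=2S|_k$. It follows that $S^*|_k$ and $H_0|_k$ lie in $\fl$, and then $H_{k+1}\in\fl$ by \eqref{rec}. This completes the induction.
\end{proof}

A \emph{splitting of type $(m,m')$} is a rule $\{x\to y\omega z\}$, where $x,y,z$ are cells, $|y|=m$ and $|z|=m'$. Then $n=|x|$ equals $m+m'+|\omega|$.

\begin{lemma}\label{split}
Every splitting belongs to $\fh$, and $\fsl(V_n)\subset\fl_n$ for $n>|\omega|$.
\end{lemma}

\begin{proof}
Linear combinations of splittings of type $(m,m')$ are parametrized by $\Hom(V_n,V_m\otimes V_{m'})$. By \eqref{bracket}, those lying in $\fh$ form a submodule for $\fl_n$, $\fl_m$ and $\fl_{m'}$. If $m\neq m'$, the three algebras act on separate factors and the module is irreducible. In this case it is enough to find one nonzero element of the submodule.

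\emph{Step 1: the types $(m,0)$.} Let $d\geq3$. The type $(0,0)$ is covered by Example \ref{flip}. The shear $(10\to00)$ splits a cell $y1$ into $y$ and the empty cell. For $m\geq1$ let $D_m\in\fh$ act by $\kb11-\kb22$ on the first letter of the cells of length $m$. The conditions $\partial D_m\neq0$ and $\partial D_{m+1}\neq0$ force $|y|=m$, and they hold for $y=1^m$. Lemma \ref{filter} gives a nonzero element of type $(m,0)$.

Let $d=2$. The element $[A,A^*]\in\fh$ acts by $H_0$ on every cell, so it equals $N(101)-N(010)$. For the shear $(000\to010)$, its increment is $1$ exactly when both letters adjacent to $000$ are $1$. Hence $(10001\to10101)\in\fh$. This shear splits $1^p00$ into $1^p$ and the empty cell. For $m\geq1$ we have $N(\omega1^m\omega)-N(\omega0^m\omega)\in\fh$ by Lemma \ref{relabel}, and the increment of this element is $\delta_{p,m}+\delta_{p,0}\delta_{m,2}$. Lemma \ref{filter} gives the types $(m,0)$ for $m\neq0,2$, and also the sum
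$$\{1100\to11\omega\}+\{00\to\omega\}.$$
The operator $S\in\fl_4$ kills the second summand but not the first. So we get the type $(2,0)$, then the second summand, and then, using $\fl_2$, the type $(0,0)$.

\emph{Step 2: the algebras $\fl_n$.} Let $x\neq x'$ be cells of length $n>|\omega|$, and let $y$ be a cell of length $n-|\omega|$. The two cells of $y\omega$ are different. By \eqref{bracket},
$$\{x\to x'\}=[\{y\omega\to x'\},\{x\to y\omega\}]\in\fh .$$
Thus $\fsl(V_n)\subset\fl_n$. Note that $\dim V_n\geq4$.

\emph{Step 3: the remaining types.} Let $F$ be the shear $(1\to0)$ if $d\geq3$, and $(000\to010)$ if $d=2$. Each of its flips preserves the existing walls and splits one cell into two. Fix a cell $x$ of length $n>|\omega|$. A flip either removes one cell of length $n$ and creates none, or removes none and creates at most two. Since $\dim V_n\geq4$, the increments of the traceless diagonal elements of $\fl_n$ detect whether the cell being split is $x$. By Lemma \ref{filter}, the sum of all splittings of $x$ performed by $F$ lies in $\fh$.

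Fix $n$ and use induction on $m'$. Take $x=2^m1^{m'+1}$ if $d\geq3$, and $x=1^m0^{m'+2}$ if $d=2$. The sum has one term of each type $(m+j,m'-j)$, $0\leq j\leq m'$. The terms with $j>0$ lie in $\fh$ by induction. So $\fh$ contains
$$\{x\to2^m\omega1^{m'}\}\quad(d\geq3),\qquad \{x\to1^m\omega0^{m'}\}\quad(d=2).$$
This suffices if $m\neq m'$. If $m=m'$, we must check that the output generates the $\fl_m$-module $V_m\otimes V_m$. For $d\geq3$ this holds because $|2\ra\otimes|1\ra$ generates the $\fsl(W)$-module $W\otimes W$. For $d=2$, powers of $S$ take $e_m\otimes e_0$ to all $e_m\otimes e_j$, and $S^*$ then gives all $e_i\otimes e_j$ by descending induction on $i$.
\end{proof}

For words $u,v$ of the same length, we say that $u$ \emph{overlaps} $v$ if a proper suffix of $\omega u\omega$ that is longer than $\omega$ is a prefix of $\omega v\omega$. Equivalently, a proper nonempty final segment of the sequence of cells of $u$ is an initial segment of that of $v$.

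\begin{proposition}\label{marked}
Let $\cU$ be a set of words of length $n>|\omega|$ such that no word of $\cU$ overlaps itself or another word of $\cU$. Then $\sum L_{vu}\{u\to v\}\in\fh$ for every traceless matrix $(L_{vu})_{u,v\in\cU}$.
\end{proposition}

\begin{proof}
Fix a cell $x$ of length $n$. We claim that $\{x\to u\}\in\fh$ for every word $u\neq x$ of length $n$. If $u$ has at most two cells, this is Lemma \ref{split}. Otherwise choose consecutive cells $y,z$ of $u$, one of which has maximal length. Replace $y\omega z$ by a single cell $x'$ of the same length, and call the result $u'$. The cell $x'$ occurs exactly once in $u'$, and $x$ is different from $y$ and $z$. By \eqref{bracket},
$$\{x\to u\}=[\{x'\to y\omega z\},\{x\to u'\}].$$
The claim follows by induction on the number of cells.

The cell $x$ takes part in no overlap, so we may add it to $\cU$. By \eqref{bracket}, the map $L\mapsto\sum L_{vu}\{u\to v\}$ is a homomorphism of Lie algebras. The matrix units corresponding to $\{x\to u\}$ and $\{u\to x\}$, $u\neq x$, generate all traceless matrices.
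\end{proof}

\section{Condition (B) for cubic lattices}\label{secB}

We use two facts about Lyndon words over a totally ordered alphabet \cite[Chapter 5]{Lo}. Every word is a nonincreasing product of Lyndon words, and no proper nonempty suffix of a Lyndon word is a prefix of it.

\begin{proposition}\label{condB}
Condition {\rm (B)} holds for all $d$, $\nu$ and $R$.
\end{proposition}

\begin{proof}
In this proof any letter may serve as the wall if $d\geq3$. Call a word $\omega u\omega$ \emph{simple} if $u$ does not overlap itself. Let $\cD_t$ consist of the differences $N(w)-N(w')$, counted along rows, where $w,w'$ are simple words with the same wall $\omega$ and the same length $k$, and $3|\omega|<k\leq t$. These differences lie in $\fh$: apply Proposition \ref{marked} to $\cU=\{u,x\}$ for a fixed cell $x$.

Fix a configuration $z$ on $R_{61t}$. We claim that for each wall and each $k\leq t$ there is a list of $O(t)$ words, depending only on $z$, which contains every simple word of length $k$ occurring in a configuration equivalent to $z$. If there are at most $|R_{61t}|$ simple words of this length, list all of them. This covers $k\leq3|\omega|$. Otherwise list those that occur in $z$. Indeed, if $z'$ is equivalent to $z$, then on passing from $z$ to $z'$ the number of occurrences changes by the same amount for all these words. At least one of them does not occur in $z'$, so this amount is not positive.

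We now count the words $y$ of length at most $t$ that occur in configurations equivalent to $z$. Suppose first that $y=\omega x_1\omega\cdots x_j\omega$ begins and ends with a wall. Order the set of cells, and factor the sequence $(x_1,\dots,x_j)$ into Lyndon words. Together with its walls, each factor is a simple word from our lists. The word $y$ is determined by the set of distinct factors and their multiplicities.

The distinct factors have total length $O(t)$, and only $O(\sqrt t)$ words have length less than $\frac12\log_dt$. So the number $M$ of distinct factors is $O(t/\log t)$. Among them, $O(t/\log^2t)$ are longer than $\log^2t$, and each of these is one of $O(t^2)$ listed words. The others form a subset, of size at most $M$, of a set with $O(t\log^2t)$ elements. The multiplicities are positive integers with sum at most $t$, so there are at most $\binom tM$ choices for them. Altogether the number of possible $y$ is at most
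$$\exp O(t\log\log t/\log t)=e^{o(t)}.$$

The same bound holds for arbitrary $y$. If $d=2$, then $y$ is a cell, or is obtained from a word of the kind just considered by adding a cell at each end. There are only $O(t^2)$ cells of length at most $t$. If $d\geq3$, cut $y$ after the last occurrence of its first letter, and repeat with the remainder. This divides $y$ into at most $d$ words, each beginning and ending with the same letter.

Finally, $R_{60t}$ is a union of a bounded number of row segments of length at most $t$. So the class of $z$ has $e^{o(t)}$ elements, uniformly in $z$.
\end{proof}

\section{Condition (A) for cubic lattices}\label{secA}

The trace of a diagonal projection is the probability of the corresponding event for independent uniformly distributed letters. Call a pattern on a subset of $R_{60t}$ \emph{generic} if distinct row segments of length $t$ in this subset carry distinct words. Two given distinct segments carry the same word with probability $d^{-t}$, even if they intersect. So a random pattern on $R_{60t}\setminus R_{2t}$ fails to be generic with probability $O(t^2d^{-t})$.

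\begin{proposition}\label{condA1}
Condition {\rm (A)} holds for $\nu=1$.
\end{proposition}

\begin{proof}
Put $I=[-2t,2t]$. Given a configuration, take the rightmost wall contained in $[-40t,-30t]$. Let $\lambda$ be the word which begins with this wall and ends at $-2t-1$. Next take the first $q\in[30t,60t]$ such that a wall ends at $q$, but no prefix of $\lambda$ of length $k$ with $|\omega|<k\leq20t$ ends at $q$. Let $\mu$ be the word on $[2t+1,q]$. If both choices are possible and the pattern formed by $\lambda$ and $\mu$ is generic, call $(\lambda,\mu)$ a \emph{frame}.

Whether a configuration produces a given frame depends only on the letters at the sites of that frame. So distinct frames define disjoint cylinder sets. Let $P_t$ be the projection onto their union.

Fix a frame and write $\lambda y\mu=\omega u_y\omega$, where $y$ runs over all words on $I$. We claim that no $u_y$ overlaps any $u_{y'}$. Overlaps of length at most $20t$ are excluded by the choice of $q$. From a longer overlap delete the two copies of $I$. At least $10t$ sites remain, in at most three intervals. Hence two distinct segments of length $t$ in the frame carry the same word, contrary to genericity. Proposition \ref{marked} applies to the words $u_y$, and summing over frames gives $\la aP_t\ra\in\fh$ for all traceless $a\in\cA_I$.

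It remains to bound $\tau(1-P_t)$. Outside an event of exponentially small probability, the configuration is generic on $[-60t,60t]\setminus I$ and has walls in both $[-40t,-30t]$ and $[50t,60t]$. Condition on $\lambda$, and suppose that no suitable $q$ exists. Start at the end of a wall in $[50t,60t]$. A prefix of $\lambda$ of the forbidden kind ends there. Pass to the end of the first wall of this prefix, and repeat until a site below $30t$ is reached. Each step has length between $|\omega|$ and $20t$.

Between two consecutive visited sites the configuration spells the letters of $\lambda$ that follow its first wall. So the word on $[30t,50t]$ is determined by $\lambda$, the last visited site, and the set of visited sites in this interval. There are $O(t\,2^{20t})$ possibilities. If $d=2$, no two visited sites are adjacent, and there are only $O(t\,\phi^{20t})$ possibilities, where $\phi=(1+\sqrt5)/2$. In both cases this is an exponentially small fraction of the $d^{20t+1}$ words.
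\end{proof}

\begin{proposition}\label{condA2}
Let $\nu\geq2$. If the chain with the same $d$ has the density property, then Condition {\rm (A)} holds for every $R$.
\end{proposition}

\begin{proof}
By assumption $\la a\ra\in\fk$ whenever $a$ is supported in one row. Let $P_t$ be the projection onto the generic patterns on $R_{60t}\setminus R_{2t}$, and fix one such pattern. For $r\in R$ let $p_r$ be the projection onto its part in the row $r$, and put $p=\prod_rp_r$. It suffices to prove that $\la ap\ra\in\fk$ for every traceless $a\in\cA_{R_{2t}}$.

Call $[-60t,60t]\times\{r\}$ the \emph{window} of $r$, and $[-2t,2t]\times\{r\}$ its \emph{register}. Genericity implies the following.

\medskip
\noindent $(*)$ Let translates of the patterns of $r$ and $r'$ be placed in one row. Suppose that they agree on an interval of length $20t$ common to both windows, except possibly on the two registers and at one further site. Then $r=r'$ and the two windows have the same centre.
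\medskip

Indeed, after the exceptional sites are deleted, a segment of length $t$ remains.

Let $a_r$ denote an operator on the register of $r$. Then $a_rp_r$ commutes with $T_x(a'_{r'}p_{r'})$ for all $x\neq0$. This is clear if neither register meets the other window. Otherwise, by $(*)$, the patterns disagree at a site outside both registers, and both products vanish. Let $\fm$ be the associative algebra generated by the $a_rp_r$. It follows that $a\mapsto\la a\ra$ is a homomorphism of Lie algebras on $\fm$. The preimage $\fn\subset\fm$ of $\fk$ is a Lie algebra containing all $a_rp_r$.

We next couple two adjacent rows $r,r'$. Consider the shear $\la Ef\ra\in\fh$, where $E=\kb10$ acts at $(0,r)$ and $f=\kb11$ acts at $(0,r')$. For $i=0,1$ let $w_i$ be the word obtained by filling the register in the pattern of $r$ with $0^{2t}i0^{2t}$. Let $w'$ be the part of $w_1$ on $[-30t,30t]$. Counting words along rows, we claim that
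\begin{equation}\label{three}
\partial N(w_0)<0,\qquad \partial N(w_1)>0,\qquad \partial N(w')>0
\end{equation}
holds exactly when the flipped site is the centre of an occurrence of $w_0$.

Suppose that it is such a centre. By $(*)$, any occurrence of one of the three words through this site, before or after the flip, has the same centre. So the increments are $-1,1,1$. Conversely, \eqref{three} gives occurrences through the flipped site of $w_0$ before the flip, and of $w_1$ and $w'$ after it. Each extends at least $30t$ sites to one side, so two of them do so on the same side. By $(*)$ these two are concentric. If they are $w'$ and $w_i$, then $w_i$ extends at least $30t$ sites to both sides, and so it is concentric with $w_{1-i}$ as well. Thus $w_0$ and $w_1$ are concentric in every case, and the flip is at their centre.

By Lemma \ref{filter}, $\la ep_rf\ra\in\fk$ for an off-diagonal matrix unit $e$ of the register of $r$. Let $E'=\kb10$ act at $(0,r')$. Every translate of $E'p_{r'}$ commutes with $ep_r$, and every nonzero translate commutes with $f$. Therefore
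$$[\la ep_rf\ra,\la E'p_{r'}\ra]=\la eE'p_rp_{r'}\ra .$$
Taking brackets with operators on the two registers, we get $a_ra_{r'}p_rp_{r'}\in\fn$ for all traceless $a_r,a_{r'}$.

Successive brackets along a spanning tree of $R$ now give an element $ap\in\fn$, where $a$ is a nonzero tensor product of traceless operators, one on each register. The space of traceless $a\in\cA_{R_{2t}}$ with $ap\in\fn$ is thus nonzero. It is invariant under commutators with operators on one register or on two adjacent registers. By the universality of two-site gates \cite{BB}, the Lie algebra generated by these contains all traceless operators (adjacent pairs suffice, as they supply the swaps). So the space is an ideal of a simple Lie algebra, and it contains every traceless $a$.
\end{proof}

\section{Main Theorem}\label{secmain}

\begin{theorem}\label{main}
For all $d\geq2$ and $\nu\geq1$, the Lie algebra generated by the translation invariant nearest neighbour Hamiltonians is dense in the Lie algebra of all translation invariant Hamiltonians of finite range.
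\end{theorem}

\begin{proof}
For $\nu=1$ combine Theorem \ref{criterion} with Propositions \ref{condB} and \ref{condA1}. Then Propositions \ref{condB} and \ref{condA2} give the hypotheses of Theorem \ref{criterion} for all $\nu$ and $R$. Every local operator is supported in some $\Z\times R$.
\end{proof}

Each self-adjoint $\xi\in\fg$ generates a one-parameter group $\alpha^\xi_s=e^{is\xi}$ of automorphisms of $\cA$. Let $G$ be the group generated by these flows for $\xi=\la a\ra$, where $a=a^*$ is supported on two adjacent sites. As in \cite{KWC}, both signs of time are allowed.

\begin{corollary}\label{dyn}
Let $\xi\in\fg$ be self-adjoint, $s\in\mathbb R$, $c_1,\dots,c_m\in\cA$ and $\varepsilon>0$. Then there is $\beta\in G$ such that
$$\|\beta(c_j)-\alpha_s^\xi(c_j)\|<\varepsilon,\qquad j=1,\dots,m.$$
The same holds for the dynamics of any translation invariant, absolutely summable pair interaction.
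\end{corollary}

\begin{proof}
The first assertion follows from Theorem \ref{main} and Proposition \ref{flows} below, since $\fh$ is the complexification of the real Lie algebra generated by $i$ times its self-adjoint generators. For the second, truncate the interaction and apply facts (a) and (c) of the appendix.
\end{proof}

\begin{remark}
(1) On local observables, the dynamics of periodic lattices converges to that of the infinite lattice. So, for local $c_j$, the same finite sequence $\beta$ works on all sufficiently large periodic lattices. There is no conflict with \cite{KWC}, where one asks to reproduce the unitary evolution of the whole finite system.

(2) The $SL_d$-module $\fsl_d\otimes\fsl_d$ is cyclic. Hence the on-site fields together with one generic coupling along each axis already generate $\fh$. For a chain of qubits, with Pauli matrices $X$ and $Z$, the three Hamiltonians
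$$\sum_j X_j,\qquad \sum_j Z_j,\qquad \sum_j (X_j+Z_j)Z_{j+1}$$
suffice, because the last one has nonzero components of spin $0$, $1$ and $2$.
\end{remark}

\section{Preparation of states}\label{states}

Let $\varphi_0$ be the product state in which every site carries the letter $0$. In the next proof, randomly placed sites serve as reference points, as they do in \cite{VC}.

\begin{theorem}\label{prep}
The orbit $\{\varphi_0\circ\beta:\beta\in G\}$ is weak$^*$ dense in the set of translation invariant states of $\cA$. In particular, for every self-adjoint $a\in\Aloc$, the number $\inf_{\beta\in G}\varphi_0(\beta(a))$ is the ground state energy per site of $\sum_xT_xa$.
\end{theorem}

\begin{proof}
Let $\Lambda=[0,\ell)^\nu$ be a cube with two marked sites, and let $\psi$ be a unit vector on $\Lambda$ in which both marked sites carry the letter $1$. Let $\varphi_\psi$ be the state obtained by repeating $\psi$ periodically and averaging over translations. Such states are dense among the invariant ones. Indeed, write the restriction of an invariant state to a large cube as a mixture of pure states, fill a much larger cube with these in nearly the right proportions, and reserve one of the smaller cubes for the marked sites. By Corollary \ref{dyn} it suffices to approximate $\varphi_\psi$ using flows of finite range.

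Call a translate of $\Lambda$ a \emph{tile}. It is \emph{admissible} in a configuration if it is filled with zeros or has $1$ at both marked sites. A \emph{seed} is a site with a nonzero letter such that all other sites within distance $\ell$ carry $0$. An admissible tile contains no seed. Fix $M$, and let $\sigma(y)$ be the seed nearest to $y$ in the Euclidean metric, provided it is unique and within distance $M$. Let $q$ be the diagonal projection defined by two conditions:

(i) the tiles $\Lambda+x$ with $x\in\ell\Z^\nu$, $|x|\leq\ell$, are admissible;

(ii) $\sigma(y)$ is defined and constant for $|y|\leq2\ell$, and lies in $\ell\Z^\nu$.

\noindent Under (i), changing $\Lambda$ from one admissible content to another does not change the set of seeds. So $q$ commutes with $\kb\psi{0^\Lambda}+\kb{0^\Lambda}\psi$, and their product $h$ is self-adjoint and preserves the set of seeds.

The translates of $h$ commute. If $|x|\geq2\ell$ or $0\neq x\in\ell\Z^\nu$, then $h$ and $T_xh$ act on disjoint tiles and preserve each other's conditions. For the other $x\neq0$ their conditions (ii) are incompatible, and both products vanish. Hence at time $\pi/2$ the flow of $\la h\ra$ turns every empty tile $\Lambda+x$ with $T_xq=1$ into $\psi$, up to a phase.

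Apply this flow to the product of the vectors $\sqrt{1-p}\,|0\ra+\sqrt p\,|1\ra$, which is obtained from $\varphi_0$ by an on-site rotation. Let $c$ be supported within distance $L-10\ell$ of the origin. Consider the event that all sites with $|y|\leq L$ carry $0$, and $\sigma(y)$ is defined and constant on them. Its probability tends to $1$ as $p\to0$ with $M=p^{-2}$, because the seeds rescaled by $p^{1/\nu}$ converge to a Poisson process. Divide this event into $\ell^\nu$ parts according to the class of $\sigma(0)$ modulo $\ell$. By translation invariance their probabilities are asymptotically equal.

On each part, the flow puts all tiles of the corresponding grid that meet the support of $c$ into the state $\psi$. There are no cross terms between different parts, since these have different sets of seeds at distance greater than $L$, and neither the flow nor $c$ changes those seeds. Thus the expectation of $c$ tends to $\varphi_\psi(c)$.
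\end{proof}

\section{Appendix: product formulas}

We use three standard facts. Recall that a core of a generator is a subspace of its domain which is dense in the graph norm.

(a) For a translation invariant interaction of finite range, or an absolutely summable pair interaction, the closure of the associated derivation of $\Aloc$ generates a strongly continuous group of automorphisms of $\cA$ \cite[Theorem 6.2.4]{BR}. Thus $\Aloc$ is a core.

(b) (Chernoff.) Let $\delta$ generate a contraction semigroup, and let $F(s)$, $s\geq0$, be contractions with $F(0)=1$. If $(F(s)c-c)/s\to\delta c$ as $s\to0$ for all $c$ in a core, then $F(s/n)^n\to e^{s\delta}$ strongly \cite[Section III.5]{EN}.

(c) (Trotter--Kato.) If generators $\delta_n$ of contraction semigroups converge pointwise to another such generator $\delta$ on a core of $\delta$, then $e^{s\delta_n}\to e^{s\delta}$ strongly \cite[Section III.4]{EN}.

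\begin{proposition}\label{flows}
Let $\bar G$ be the closure of $G$ in the automorphism group of $\cA$ for pointwise convergence in norm. Let $\mathfrak s$ be the set of self-adjoint $\xi\in\fg$ whose flow lies in $\bar G$. Then $i\mathfrak s$ is a closed real Lie subalgebra of $\fg$.
\end{proposition}

\begin{proof}
Let $\xi,\eta\in\mathfrak s$ and $c\in\Aloc$. Since $\xi$ preserves $\Aloc$, Taylor's formula gives
$$\alpha^\xi_s(c)=c+is\,\xi(c)-\tfrac12s^2\xi^2(c)+O(|s|^3),$$
and likewise for $\eta$. So on $\Aloc$ the families
$$\alpha^\xi_s\alpha^\eta_s\qquad\text{and}\qquad
\alpha^\xi_{\sqrt s}\,\alpha^\eta_{\sqrt s}\,\alpha^\xi_{-\sqrt s}\,\alpha^\eta_{-\sqrt s}$$
have derivatives $i\xi+i\eta$ and $[i\xi,i\eta]$ at $s=0$. As $\bar G$ is a closed group, (a) and (b) show that $i\mathfrak s$ is a real Lie algebra. By \eqref{est}, convergence in $\fg$ implies pointwise convergence on $\Aloc$. Hence $\mathfrak s$ is closed by (a) and (c).
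\end{proof}

\begin{thebibliography}{ZZKS}

\bibitem[AL]{AL} E. Anders\'en, L. Lempert, \emph{On the group of holomorphic automorphisms of $\C^n$}, Invent. Math. \textbf{110} (1992), 371--388.

\bibitem[Be]{Be} S. C. Benjamin, \emph{Schemes for parallel quantum computation without local control of qubits}, Phys. Rev. A \textbf{61} (2000), 020301.

\bibitem[BLR]{BLR} M. Boyle, D. Lind, D. Rudolph, \emph{The automorphism group of a shift of finite type}, Trans. Amer. Math. Soc. \textbf{306} (1988), 71--114.

\bibitem[BR]{BR} O. Bratteli, D. W. Robinson, \emph{Operator algebras and quantum statistical mechanics 2}, 2nd ed., Springer, 1997.

\bibitem[BB]{BB} J.-L. Brylinski, R. Brylinski, \emph{Universal quantum gates}, in: Mathematics of quantum computation, Chapman \& Hall/CRC, 2002, 101--116.

\bibitem[DiV]{DiV} D. P. DiVincenzo, \emph{Two-bit gates are universal for quantum computation}, Phys. Rev. A \textbf{51} (1995), 1015--1022.

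\bibitem[EN]{EN} K.-J. Engel, R. Nagel, \emph{One-parameter semigroups for linear evolution equations}, Springer, 2000.

\bibitem[Hu]{Hu} H.-Y. Hu, A. McClain Gomez, L. Chen, A. Trowbridge, A. J. Goldschmidt, Z. Manchester, F. T. Chong, A. Jaffe, S. F. Yelin, \emph{Universal dynamics with globally controlled analog quantum simulators}, arXiv:2508.19075.

\bibitem[KK]{KK} S. Kaliman, F. Kutzschebauch, \emph{Criteria for the density property of complex manifolds}, Invent. Math. \textbf{172} (2008), 71--87.

\bibitem[KWC]{KWC} C. V. Kraus, M. M. Wolf, J. I. Cirac, \emph{Quantum simulations under translational symmetry}, Phys. Rev. A \textbf{75} (2007), 022303; arXiv:quant-ph/0607094.

\bibitem[Ll]{Ll} S. Lloyd, \emph{A potentially realizable quantum computer}, Science \textbf{261} (1993), 1569--1571.

\bibitem[Lo]{Lo} M. Lothaire, \emph{Combinatorics on words}, Addison-Wesley, 1983.

\bibitem[Ra]{Ra} R. Raussendorf, \emph{Quantum computation via translation-invariant operations on a chain of qubits}, Phys. Rev. A \textbf{72} (2005), 052301.

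\bibitem[Va]{Va} D. Varolin, \emph{The density property for complex manifolds and geometric structures}, J. Geom. Anal. \textbf{11} (2001), 135--160.

\bibitem[VC]{VC} K. G. H. Vollbrecht, J. I. Cirac, \emph{Reversible universal quantum computation within translation-invariant systems}, Phys. Rev. A \textbf{73} (2006), 012324.

\bibitem[ZZKS]{ZZKS} Z. Zimbor\'as, R. Zeier, M. Keyl, T. Schulte-Herbr\"uggen, \emph{A dynamic systems approach to fermions and their relation to spins}, EPJ Quantum Technology \textbf{1} (2014), 11; arXiv:1211.2226.

\end{thebibliography}

\end{document}
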